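# Computing random-walk communities of sparse networks in time $n^{5/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Walktrap algorithm of Latapy and Pons builds a hierarchy of communities by repeatedly merging the two adjacent communities of least Ward cost, for a distance defined by random walks of length $t$. On a graph with $n$ vertices and $m$ edges it needs space $O(n^2)$ and worst-case time $O(mn^2)$. We give a randomized algorithm whose every merge is optimal up to a factor $1+\varepsilon$, unless its cost is below a prescribed precision $\eta$. Up to factors polynomial in $1/\varepsilon$ and $\log(n/\eta)$, it runs on every graph in time $tmn^{1/4}$ and space $m+n^{5/4}$. For sparse graphs and short walks the time is thus $n^{5/4}$, against $n^3$ for Walktrap in its worst case and $n^2\log n$ in its favourable case. We also compute the exact hierarchy in time $O(tmn)$ and linear space. Under the Orthogonal Vectors hypothesis, both exponents are optimal on sparse weighted graphs: $5/4$ for approximate merges and $2$ for exact ones.

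## 1 Introduction

Many social, biological and technological networks contain groups of vertices that are much better connected internally than to the rest. Short random walks reveal these *communities*, because walks started in the same group have similar distributions. Latapy and Pons [1] turned this observation into a Euclidean distance and combined it with Ward's agglomerative method, restricted to adjacent communities. Their algorithm, now called Walktrap, is a standard tool [2]. It takes time $O(mn(H+t))$, where $H\le n-1$ is the height of the dendrogram, and space $O(n^2)$. Our aim is to determine how much of this cost is necessary.

Throughout, $G=(V,E)$ is connected and undirected, with $n\ge2$ vertices and $m$ edges, including a loop at each vertex. Edges may carry weights, scaled to be at least $1$. As in [1], we count operations on real numbers. A random draw or an evaluation of an elementary function counts as one operation. The notation $\tilde O$ hides factors polynomial in $1/\varepsilon$ and $\log(n/\eta)$.

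### 1.1 Our approach and results

We keep the distance, the merging cost and the adjacency constraint of [1]. We call a sequence of merges *$(\varepsilon,\eta)$-greedy* if each merge costs at most $1+\varepsilon$ times the current minimum, or at most $\eta$. The precision $\eta$ enters our bounds only through its logarithm, so it may be any inverse polynomial.

| Merges | Time | Space | Time if $m=O(n)$, $t=O(\log n)$ |
|---|---|---|---|
| Exact [1] | $O(mn(H+t))$ | $O(n^2)$ | from $O(n^2\log n)$ to $O(n^3)$ |
| $(\varepsilon,\eta)$-greedy (Theorem 3) | $\tilde O(tmn^{1/4})$ | $\tilde O(m+n^{5/4})$ | $\tilde O(n^{5/4})$ |
| Exact (Theorem 4) | $O(tmn)$ | $O(m)$ | $O(n^2\log n)$ |

Theorem 3 is our main result, and Theorem 5 gives the matching conditional lower bounds.

There are two obstacles. First, a merge changes the cost between the new community and all its neighbours, which causes the factor $H$. We show that $\tilde O(m^{3/4}n^{1/2})$ comparisons of a cost with a threshold suffice, whatever the shape of the dendrogram.

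Second, these comparisons concern vectors that are too expensive to write down. A random projection preserves distances between communities fixed in advance, but here the communities depend on the projection. The usual protection against $U$ adaptive decisions takes about $\sqrt U$ projections. We reduce this to $U^{1/3}$ by treating exactly the directions in which the projections fail. A learning argument then shows that only $U=\tilde O(n^{3/4})$ decisions need protection.

### 1.2 Related work

Agglomerative clustering under an adjacency constraint is classical [3]. We know of no earlier subquadratic algorithm that follows the Walktrap rule, exactly or within a factor $1+\varepsilon$, on all sparse graphs. Fast methods such as Louvain [4] use a different criterion.

Approximately optimal merges have been studied for other problems. Abboud, Cohen-Addad and Houdrouge [5] obtain subquadratic time for Ward's method on explicit points, without adjacency constraint. They use the fact that the minimum cost never decreases, which fails under the constraint. Bateni et al. [6] treat centroid linkage and point out the adaptivity problem in such algorithms. For average linkage on graphs, Dhulipala et al. [7] reach nearly linear time by refreshing a cluster only when it has grown enough. Our update rule builds on this idea, but must also control moving centroids. Bateni et al. [8] prove exact average linkage hard by using auxiliary vertices to drive the clustering through rounds, as our reduction also does.

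Random projections of implicit graph embeddings appear in [9]. Linear sketches can be defeated by adaptive queries [10]. Differential privacy protects them at a square-root overhead [11, 12], and attacks of matching size are known for fixed sketches [13, 14]. Our cube-root bound escapes these attacks because we may return to the graph for new measurements.

We also borrow the following tools: noisy thresholds that check a learner's guesses [15], the link between privacy and generalization [16], sketch switching and union bounds over computation paths [17], exact treatment of a subspace with sketching of its complement [18], random Fourier features [19], and the perceptron argument [20]. We prove the versions that we need.

## 2 Preliminaries on random walks

Let $P$ be the transition matrix of the walk and $D$ the diagonal matrix of weighted degrees. Let $x_i$ be row $i$ of $M=P^tD^{-1/2}$, so that $\|x_i\|\le1$. For $C\subseteq V$, put $S_C=\sum_{i\in C}x_i$, and $\mu_C=S_C/|C|$ if $C\neq\emptyset$. The distance of [1] and the cost of a merge are

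$$r_{AC}=\|\mu_A-\mu_C\|,\qquad \Delta(A,C)=\frac{|A||C|}{|A|+|C|}\,r_{AC}^2\le n .$$

Our $\Delta$ is $n$ times the quantity $\Delta\sigma$ of [1].

**Definition 1.** Start from the partition into singletons and merge two adjacent communities $n-1$ times. The sequence is *$(\varepsilon,\eta)$-greedy* if each merge costs at most $\max\{(1+\varepsilon)\Delta_{\min},\eta\}$, where $\Delta_{\min}$ is the least cost of an adjacent pair in the current partition. It is *exact* if each merge costs $\Delta_{\min}$.

We take $0<\varepsilon,\eta\le1$. Two standard facts will be used (see Appendix A).

**Property 1.** Given $g\in\mathbb R^n$, the numbers $\langle g,S_C\rangle$ for all current communities can be computed, and maintained through all later merges, in total time $O(tm)$ and additional space $O(n)$. We then say that $g$ is *tracked*.

**Property 2.** For $\rho>0$, let $\kappa_\rho(y)=2^{-\|y\|^2/\rho}$ and $\omega_\rho=\sqrt{2\ln2/\rho}$. If $g$ is a standard Gaussian vector, then

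$$\kappa_\rho(y)=\mathbb E\cos(\omega_\rho\langle g,y\rangle).$$

Moreover, there are unit vectors $\psi_\rho(z)$ in a Hilbert space such that $\langle\psi_\rho(z),\psi_\rho(z')\rangle=\kappa_\rho(z-z')$.

We also use Hoeffding's inequality: an average of $b$ independent variables in $[-1,1]$ exceeds its mean by $\nu$ with probability at most $e^{-b\nu^2/2}$.

## 3 Comparing communities using few projections

Put $\delta=\varepsilon/20$, $\gamma=\delta/10$ and $\tau_l=\frac\eta2(1+\delta)^l$ for $l\ge0$. Let $L=\tilde O(1)$ be the least integer with $(1-\delta)\tau_L>n$.

**Definition 2.** A *comparison* consists of two current communities $A,C$ and a level $l\le L$. The answer *near* is valid if $\Delta(A,C)\le(1+\delta)^2\tau_l$. The answer *far* is valid if $\Delta(A,C)\ge(1-\delta)\tau_l$.

In this section $Q$ is at most polynomial in $n/(\varepsilon\eta)$.

**Theorem 1.** *Suppose that a procedure starts from singletons, asks at most $Q$ adaptively chosen comparisons, and merges the compared pair exactly when the answer is near. With probability $1-O(1/n)$, all comparisons can be answered validly in total time $\tilde O(tmn^{1/4}+Q)$ and space $\tilde O(m+n^{5/4})$.*

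We will guess the answers and have the guesses checked by a *referee*. A *claim* is a triple $(y,\rho,\sigma)$, where $y$ is a given linear combination of two current sums $S_A,S_C$, $\rho>0$, and $\sigma=\pm1$ is a guess for the sign of $\kappa_\rho(y)-\frac12$. Its *error* is

$$h=\sigma\left(\tfrac12-\kappa_\rho(y)\right).$$

The referee either accepts the claim or raises an alarm.

**Lemma 1.** *Suppose that a caller, who may merge communities between claims, submits at most $Q$ adaptive claims and stops at the latest at the $U$-th alarm, where $1\le U\le Q$. There is a referee such that, with probability $1-O(1/n)$:*

- *every alarm has $h\ge\gamma$, and every accepted claim has $h\le3\gamma$;*
- *the time is $\tilde O(tmU^{1/3}+U^{5/3}+Q)$ and the space is $\tilde O(m+nU^{1/3}+U^{2/3})$.*

*Proof.* Fix the caller's own random choices, so that each claim is a function of the previous replies. Set

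$$N=\frac{nQ}{\gamma},\quad \nu=\frac{\gamma}{20\ln N},\quad b=\left\lceil\frac{100\ln N}{\nu^2}\right\rceil,\quad k=\left\lceil\frac{20U^{1/3}}{\nu}\right\rceil,\quad J=\lceil U^{1/3}\rceil .$$

A *sketch* is a family of $b$ independent standard Gaussian vectors $g$. It estimates $\kappa_\rho(y)$ by averaging $\cos(\omega_\rho\langle g,y\rangle)$. For fixed $(y,\rho)$, it errs by more than $\nu$ with probability at most $2N^{-50}$.

The referee holds three objects:

- a *pool* of $k$ sketches, never redrawn, with estimates $\kappa^{(1)}_\rho,\dots,\kappa^{(k)}_\rho$;
- one further sketch, the *screen*;
- a subspace $W\subseteq\mathbb R^n$, initially $\{0\}$.

Given a claim, write $y=y'+y''$ with $y'\in W$ and $y''\perp W$, so that $\kappa_\rho(y)=\kappa_\rho(y')\kappa_\rho(y'')$. Let $\hat h$ be the estimate of $h$ obtained by applying the screen to $y$. The pool gives the estimate

$$\bar h=\sigma\Big(\frac12-\kappa_\rho(y')\,\frac1k\sum_{r=1}^k\kappa^{(r)}_\rho(y'')\Big).$$

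Let $h^*$ be the point of $[h-3\nu,h+3\nu]$ closest to $\bar h$.

For each claim the referee draws an independent threshold $\theta$ with distribution function $\Phi(x)=1/(1+e^{-(x-2\gamma)/\nu})$. Both $\ln\Phi$ and $\ln(1-\Phi)$ are $(1/\nu)$-Lipschitz. It then proceeds as follows.

1. If $\hat h<\theta-4\nu$, accept.
2. Otherwise *consult* the pool by computing $\bar h$. If $|\bar h-\hat h|\le2\nu$, raise an alarm if $\bar h\ge\theta$ and accept if not.
3. If $|\bar h-\hat h|>2\nu$, make a *repair*. Compute $y$, $h$ and $h^*$ exactly. Raise an alarm if $h^*\ge\theta$ and accept if not. Then replace $W$ by $W+\mathbb Ry$ and draw a new screen.

Call the screen *accurate* on a claim if $|\hat h-h|\le\nu$. In that case the reply obeys the rule

$$\text{alarm}\iff h^*\ge\theta. \tag{1}$$

Indeed, $h^*\le\hat h+4\nu<\theta$ when step 1 replies, and $h^*=\bar h$ when step 2 replies. Notice that rule (1) does not involve the screen.

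*The replies are correct.* Fix the pool, all thresholds, and the history up to the moment a screen is drawn. Imagine continuing with rule (1) and with $W$ frozen. This defines at most $Q$ claims, independent of the new screen. The screen is accurate on all of them except with probability $2QN^{-50}$. If it is, induction shows that the real run presents these same claims, up to and including the next repair. At most $Q+1$ screens are drawn, so with probability $1-O(1/n)$ the screen is always accurate.

Each threshold satisfies $|\theta-2\gamma|\le\gamma-3\nu$ except with probability $2e^3N^{-20}$. Together with (1) and $|h^*-h|\le3\nu$, this gives the first assertion.

*There are $\tilde O(U)$ consultations.* Condition on the past, and suppose that the screen is accurate on the current claim. A consultation requires $\theta\le\hat h+4\nu\le h^*+8\nu$. It therefore ends in an alarm with conditional probability at least $\Phi(h^*)/\Phi(h^*+8\nu)\ge e^{-8}$. The probability that some $\lceil3e^8\ln N\rceil$ consecutive such consultations contain no alarm is at most $QN^{-3}$. Outside this event there are $O(U\log N)$ consultations.

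*There are fewer than $J$ repairs.* If claim $i$ causes a repair with an accurate screen, then $|\bar h-h|>\nu$. Since $\kappa_{\rho_i}(y_i')\le1$, there is a sign $e_i$ such that

$$\frac1k\sum_{r=1}^k e_i\big(\kappa^{(r)}_{\rho_i}(y_i'')-\kappa_{\rho_i}(y_i'')\big)>\nu .$$

In particular $y_i''\ne0$. The vectors $y_i''$ of different repairs are orthogonal. If $I$ is the set of times of the first $J$ repairs, summing over $I$ shows that some sketch $r$ satisfies

$$\sum_{i\in I}e_i\big(\kappa^{(r)}_{\rho_i}(y_i'')-\kappa_{\rho_i}(y_i'')\big)>J\nu. \tag{2}$$

Now fix $I\subseteq\{1,\dots,Q\}$ of size $J$, the signs $(e_i)$ and the index $r$. Define the *forced run*, which has no screen: it replies by rule (1) and enlarges $W$ exactly at the times in $I$. Let $\mathcal E$ be the event that all times in $I$ are reached and (2) holds. A real run with accurate screens, whose first $J$ repairs occur at $I$, agrees with the forced run up to time $\max I$. It thus suffices to bound the probability of $\mathcal E$ in the forced run and to sum over $(I,e,r)$.

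Define the *reference run* in the same way, except that $\kappa^{(r)}_\rho(y'')$ is replaced by $\kappa_\rho(y'')$ in the formula for $\bar h$. Its claims are independent of sketch $r$. Given these claims, the $bJ$ products $\langle g,y_i''\rangle$, for $g$ in sketch $r$ and $i\in I$, are independent by orthogonality. Hoeffding's inequality gives

$$\Pr\nolimits_{\rm ref}(\mathcal E)\le e^{-bJ\nu^2/2}\le N^{-50J}. \tag{3}$$

We compare the two runs for the same pool and the same previous replies. Their values of $h^*$ differ by at most $2/k$. Let $p$ and $q$ be the alarm probabilities in the forced and reference runs, and let $\xi=2/(k\nu)\le U^{-1/3}/10$. Both $p/q$ and $(1-p)/(1-q)$ lie in $[e^{-\xi},e^\xi]$. Hence $|p-q|\le(e^\xi-1)\min(q,1-q)$, and

$$\frac{p^2}{q}+\frac{(1-p)^2}{1-q}=1+\frac{(p-q)^2}{q(1-q)}\le1+2(e^\xi-1)^2q\le1+3\xi^2q .$$

As $\xi\le1/10$, we also have $(1-e^{-4\xi^2})p^2/q\ge(1-e^{-4\xi^2})e^{-2\xi}q\ge3\xi^2q$. Therefore

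$$e^{-4\xi^2}\,\frac{p^2}{q}+\frac{(1-p)^2}{1-q}\le1. \tag{4}$$

Let $\mathcal L_i$ be the likelihood ratio of the first $i$ replies, forced over reference, and let $U_i\le U$ be the number of alarms among them. By (4), $\mathcal L_i^2e^{-4\xi^2U_i}$ is a supermartingale in the reference run. The final ratio thus satisfies $\mathbb E_{\rm ref}\mathcal L^2\le e^{4\xi^2U}\le e^J$.

The event $\mathcal E$ is determined by the pool and the replies. By Cauchy–Schwarz and (3),

$$\Pr\nolimits_{\rm forced}(\mathcal E)\le\big(e^JN^{-50J}\big)^{1/2}\le N^{-24J}.$$

There are at most $k(2Q)^J\le N^{J+3}$ triples $(I,e,r)$, so the sum is $O(1/n)$.

*Cost.* We track the vectors of the pool, those of the screen, and the repaired vectors $y_i$, which form a basis of $W$. In all, $\tilde O(U^{1/3})$ vectors are ever tracked. We also store the inverse Gram matrix of the $y_i$, and the products $\langle g,y_i\rangle$ for $g$ in the pool.

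The product of $y$ with a tracked vector is available in constant time, so step 1 costs $O(b)$. In step 2 we obtain $\|y'\|^2$ and the coordinates of $y'$ in the basis $(y_i)$ in time $O(J^2)$. All the products $\langle g,y''\rangle$ follow in time $O(kbJ)$. Consultations therefore cost $\tilde O(U^{5/3})$ in total.

A repair computes $y$ by one multiplication by $M^T$, in time $O(tm)$. The new products to be stored are already available, and the inverse Gram matrix is extended in time $O(J^2)$. Property 1 now gives the stated bounds. ∎

It remains to guess well enough that alarms are rare.

*Proof of Theorem 1.* Consider a comparison with $a=|A|\ge c=|C|$. Put

$$y=S_A-\frac acS_C,\qquad \rho^*=\tau_l\,\frac{a(a+c)}c ,$$

so that $\Delta(A,C)/\tau_l=\|y\|^2/\rho^*$. Let $\rho$ be the least $\tau_i\ge\rho^*$. Only $\tilde O(1)$ values of $\rho$ can occur. Write $+1$ for near and $-1$ for far. An answer $\sigma$ is valid as soon as

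$$\sigma\left(\kappa_\rho(y)-\tfrac12\right)\ge-3\gamma. \tag{5}$$

Indeed, (5) gives $\|y\|^2\le(1+\delta)\rho$ for near and $\|y\|^2\ge(1-\delta)\rho$ for far, while $\rho^*\le\rho\le(1+\delta)\rho^*$. By Lemma 1, we obtain (5) whenever we submit a guess and reverse it in case of alarm.

*Cores and fringes.* Let $s=\lceil n^{1/4}\rceil$. A community is *small* if it has at most $s$ vertices, and *large* otherwise. At most $n/s$ large communities are formed from two small ones, because such communities are disjoint. Hence there are at most $n/s$ merges of two large communities.

We split each community into a *core* and a *fringe*. A singleton has an empty core. Suppose that a community with fringe $F$ absorbs a community $B$ that is no larger. If $|F|+|B|\le s$, we add $B$ to the fringe. Otherwise the whole union becomes a new core, with an empty fringe. Thus fringes have at most $s$ vertices, and a core is empty exactly when its community is small.

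A new core either comes from two large communities, or permanently removes more than $s$ vertices from fringes. So at most $2n/s$ cores are created.

*Vectors with a short description.* Let

$$Z=\Big\{\tfrac a{|C|}S_C-S_F:\ C,F\subseteq V,\ 1\le|C|\le s,\ |F|\le s,\ a\in\{0,\dots,n\}\Big\}.$$

This set contains $0$, and $\ln|Z|=O(s\log n)$. Draw $\tilde O(s)$ Gaussian vectors, independently of the referee. By Hoeffding's inequality and a union bound, with probability $1-O(1/n)$ their average cosine is within $\gamma^2/10$ of $\kappa_\rho(z-z')$, simultaneously for all $z,z'\in Z$ and all our values of $\rho$. We track these vectors and also maintain their products with the fringe sums.

To estimate $\kappa_\rho(z-z')$, we average over a fresh random sample of $\tilde O(1)$ of these vectors. By Hoeffding's inequality again, with probability $1-O(1/n)$ all the $\tilde O(Q)$ estimates made below have error at most $\gamma^2/5$.

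We now distinguish three cases.

*Both communities are small.* Then $-y\in Z$. We estimate $\kappa_\rho(y)$ directly and compare it with $\frac12$. This gives (5) without the referee.

*Both are large.* We guess far. Each alarm causes a merge of two large communities, so this case raises at most $n/s$ alarms.

*Only $A$ is large.* Let $X$ be its core and $F$ its fringe. Then $y=S_X-z$, where $z=\frac acS_C-S_F\in Z$. For each pair $(X,\rho)$ we keep a list of examples $(z_i,\sigma_i)$, initially empty. We estimate

$$\sum_i\sigma_i\big(1+\kappa_\rho(z-z_i)\big) \tag{6}$$

term by term, and guess the sign $\sigma$ of the result, breaking ties arbitrarily. In case of alarm we append $(z,-\sigma)$ to the list, and store the products of $z$ with all the $\tilde O(s)$ Gaussian vectors.

We show by induction that a list has at most $5/\gamma^2$ entries. Put

$$\phi(z)=(\psi_\rho(z),1),\qquad u=(\psi_\rho(S_X),-\tfrac12),\qquad v=\sum_i\sigma_i\phi(z_i).$$

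Then (6) equals $\langle v,\phi(z)\rangle$. By the induction hypothesis it is estimated within $1$, so $\sigma\langle v,\phi(z)\rangle\ge-1$. An alarm replaces $v$ by $v-\sigma\phi(z)$. This increases $\|v\|^2$ by at most $4$, and increases $\langle u,v\rangle$ by $h\ge\gamma$. After $j$ alarms,

$$j\gamma\le\|u\|\|v\|\le\sqrt{5j},$$

so $j\le5/\gamma^2$.

There are $\tilde O(n/s)$ lists, and hence $\tilde O(n^{3/4})$ alarms in all. Apply Lemma 1 with $U$ just above this bound, increasing $Q$ to $U$ if necessary. When the replies and estimates are correct, the $U$-th alarm is never reached. We have $U^{1/3}=\tilde O(n^{1/4})$, $U^{5/3}=\tilde O(n^{5/4})$ and $m\ge n$, so the referee meets the claimed bounds. The guesses take time $\tilde O(tms+Us+Q)$ and space $\tilde O(ns+Us)$, which meets them as well. ∎

## 4 The algorithm

Each community has a name. In a merge the larger community keeps its name, with ties broken arbitrarily. A vertex therefore changes name at most $\log_2n$ times.

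Each pair of adjacent communities has one *record*, which holds a level and two size limits. To *reset* the record of $\{A,C\}$, we put its level to $0$, let $w=\min(|A|,|C|)$, and set the limits to

$$|A|\big(1+\delta/\sqrt w\big)\quad\text{and}\quad|C|\big(1+\delta/\sqrt w\big).$$

Records are reset when they are created. Starting from singletons, we repeat the following until one community remains.

- Take a record of minimum level $l$, and compare its two communities at level $l$.
- If the answer is far, increase its level by one.
- If the answer is near, merge the two communities. Delete the records of the name that disappears, and create a record for each newly adjacent pair of names. Reset the records in which the merged community exceeds its limit.

With valid answers no level exceeds $L$, since far is never valid at level $L$.

**Choosing the communities to merge.** A level may have been earned long ago, and both centroids may have moved since. The size limits ensure that it still gives a lower bound on the cost.

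**Theorem 2.** *If all answers are valid, the sequence of merges is $(\varepsilon,\eta)$-greedy.*

*Proof.* Consider a record of level $l\ge1$, and let $w$ be the value used at its last reset. When it reached level $l$, its cost was at least $(1-\delta)\tau_{l-1}\ge(1-\delta)^2\tau_l$. Every merge since then was made at a level at most $l$, and so had cost at most $(1+\delta)^2\tau_l$.

When a community of size $a$ absorbs one of size $b$ at cost $\Delta$, its centroid moves by

$$\sqrt{\frac{\Delta\,b}{a(a+b)}}\le\sqrt\Delta\;\frac ba .$$

Neither limit of our record has been exceeded. On each side, the ratios $b/a$ since the record reached level $l$ therefore sum to at most $\delta/\sqrt w$. The distance between the two centroids has thus decreased by at most $2\delta(1+\delta)\sqrt{\tau_l/w}$.

The factor $|A||C|/(|A|+|C|)$ was at most $(1+\delta)w$ when level $l$ was reached, and it can only have increased since. Using its old value as a lower bound, the present cost satisfies

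$$\sqrt{\Delta(A,C)}\ge\big(1-\delta-2\delta(1+\delta)^{3/2}\big)\sqrt{\tau_l}\ge(1-4\delta)\sqrt{\tau_l}.$$

If a merge is made at level $l\ge1$, all records have level at least $l$. Its cost is then at most $\big(\frac{1+\delta}{1-4\delta}\big)^2\Delta_{\min}\le(1+\varepsilon)\Delta_{\min}$. A merge at level $0$ costs at most $(1+\delta)^2\eta/2\le\eta$. ∎

**Evaluating the partitions.** The criteria of [1] for cutting the dendrogram remain available. Modularity can be maintained exactly, by storing the total degree of each community and the total edge weight of each record. Once the run is over, the $n-1$ merges are fixed. A fresh Johnson–Lindenstrauss projection then gives all their costs within a factor $1\pm\varepsilon$, with high probability and in time $\tilde O(tm)$.

**Complexity.** We can now prove the main result.

**Theorem 3.** *For every graph and every $t\ge1$, the algorithm computes, with probability $1-O(1/n)$, an $(\varepsilon,\eta)$-greedy sequence in time $\tilde O(tmn^{1/4})$ and space $\tilde O(m+n^{5/4})$. It makes $\tilde O(m^{3/4}n^{1/2})$ comparisons.*

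*Proof.* A pair of names receives a record at most once, and each edge joins at most $1+2\log_2n$ pairs of names during the run. So $O(m\log n)$ records are created.

Call *period* the life of a record from one reset to the next reset or to its deletion. A period contains at most $L+1$ comparisons. It has *class* $j$ if it begins with $2^j\le w<2^{j+1}$.

If a period of class $j$ ends in a reset, the product of the two sizes has grown by a factor greater than $1+\delta2^{-(j+1)/2}$. This product never exceeds $n^2$. Each record therefore has $\tilde O(2^{j/2})$ periods of class $j$.

When a name first reaches size at least $2^j$, its community is minimal for inclusion among the dendrogram nodes of size at least $2^j$. These nodes are disjoint, so at most $n/2^j$ names ever reach that size. Hence at most $n^2/4^j$ records have a period of class $j$. Up to a factor $\tilde O(1)$, the number of such periods is at most

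$$2^{j/2}\min\{m,\,n^2/4^j\}\le2^{j/2}\,m^{3/4}\,(n^2/4^j)^{1/4}=m^{3/4}n^{1/2}.$$

There are $O(\log n)$ classes, which gives the number of comparisons.

We keep the records in balanced trees: by level, by pair of names, and, for each community, by its size limit. Each creation, deletion, reset or change of level then takes time $O(\log n)$. At most $m$ records exist at once. Since $m^{3/4}n^{1/2}\le mn^{1/4}$, Theorems 1 and 2 complete the proof. ∎

Theorem 2 and the count of comparisons hold for arbitrary points in the unit ball of $\mathbb R^d$. If the points are given explicitly, a comparison takes time $O(d)$. We thus also obtain a deterministic $(\varepsilon,\eta)$-greedy algorithm for adjacency-constrained Ward clustering, running in time $\tilde O(d\,m^{3/4}n^{1/2})$.

**Exact merges.** The familiar device of working with inner products removes both the factor $H$ and the quadratic memory from the exact algorithm.

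**Theorem 4.** *An exact sequence can be computed deterministically in time $O(tmn)$ and space $O(m)$.*

*Proof.* On each edge, loops included, we store $\langle S_A,S_C\rangle$, where $A$ and $C$ are the communities of its ends. These numbers and the sizes determine all costs of adjacent pairs. One scan of the edges thus finds a cheapest pair.

For a community $C$, the vector $MM^T\mathbf 1_C$ has entries $\langle x_i,S_C\rangle$. It is computed in time $O(tm)$ and additional space $O(n)$. Summing its entries over each community gives all stored numbers that involve $C$. We do this once for each singleton and once after each merge. ∎

## 5 Optimality of the algorithm

In the *Orthogonal Vectors* problem, one is given two sets $\mathcal A,\mathcal B\subseteq\{0,1\}^d$ of $N$ vectors each, and asks whether some $\alpha\in\mathcal A$ and $\beta\in\mathcal B$ are orthogonal. The *OV hypothesis* states that for every $\xi>0$ there is a constant $c_0$ such that no randomized algorithm solves this problem in time $O(N^{2-\xi})$ for $d=c_0\log N$. On the word RAM it follows from the randomized Strong Exponential Time Hypothesis [21]. Our reduction works both on the word RAM and in our arithmetic model, and its conclusion holds in whichever model the hypothesis is assumed.

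**Theorem 5.** *Assume the OV hypothesis, and fix $t\ge1$ and $\xi>0$. On graphs with $O(n\log n)$ edges and polynomially bounded integer weights, no algorithm computes with probability at least $2/3$:*

1. *an exact sequence in time $O(n^{2-\xi})$;*
2. *an $(\varepsilon,\eta)$-greedy sequence, for given $\varepsilon$ and $\eta$, in time $\tilde O(n^{5/4-\xi})$.*

We first show that random walks can imitate any set of points. For points $p_i$, let $p_A$ denote their mean over $A$, and let $\Delta_p$ denote the corresponding Ward cost.

**Lemma 2.** *Let $G_0$ be a connected simple graph on $n_0$ points $p_i\in[-B,B]^{d'}$, where $B\ge1$ and $d'\ge2$, and let $0<\zeta\le1$. By adding $2d'$ vertices and $O(n_0d')$ weighted edges, one can build a graph $G$ and a number $\chi\ge1$ such that:*

- *the weights are integers, and both they and $\chi$ are polynomially bounded in $tn_0d'B/\zeta$;*
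- *$|\chi^2\Delta(A,C)-\Delta_p(A,C)|\le\zeta$ for all disjoint nonempty sets $A,C$ of original vertices;*
- *the first $n_0-1$ merges of any $(\varepsilon,\zeta/\chi^2)$-greedy sequence follow edges of $G_0$.*

*Proof.* Let $K$ be an integer, a sufficiently large polynomial in $tn_0d'B/\zeta$. Give weight $1$ to the edges of $G_0$, and add loops that bring all degrees to $n_0$. For each coordinate $j$, add two *hubs* $j^+$ and $j^-$. Join vertex $i$ to $j^\pm$ with weight $K^3\pm q_i(j)$, where $q_i(j)$ is an integer within $1$ of $K^2p_i(j)$. All original vertices now have degree $d_0=n_0+2d'K^3$.

Add loops that bring the degree of each hub to $K^2d_0$. A step from a hub then leaves it with probability at most $n_0/K^2$. Put $\chi=d_0^{3/2}/(\sqrt2K)$.

Write the difference between the one-step distributions from $A$ and from $C$ as $u+v$, where $u$ is supported on the hubs and $v$ on the original vertices. Then

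$$u(j^\pm)=\pm\frac{q_A(j)-q_C(j)}{d_0},\qquad\|u\|_1\le\frac{8d'BK^2}{d_0},\qquad\|v\|_1\le\frac{2n_0}{d_0}.$$

Multiplication of a row vector by $P$ does not increase its $\ell_1$ norm. Hence

$$\|(u+v)P^{t-1}-u\|_1\le\frac{2tn_0}{K^2}\|u\|_1+\|v\|_1\le\frac{18\,tn_0d'B}{d_0}.$$

All degrees are at least $d_0$, and $\chi\|uD^{-1/2}\|=\|q_A-q_C\|/K^2$. It follows that

$$\chi\,r_{AC}=\|p_A-p_C\|+O(tn_0d'B/K).$$

For large enough $K$, this gives the second assertion.

A walk of length $t$ started at a hub ends there with probability at least $1-tn_0/K^2\ge0.9$. A walk started at an original vertex ends at that hub with probability at most $1/d'+n_0/d_0+tn_0/K^2\le0.6$. This coordinate alone gives $\chi r\ge K/2$, and so $\chi^2\Delta\ge K^2/8$, between a hub and any set of original vertices.

Between two sets of original vertices, $\chi^2\Delta\le n_0d'B^2+1<K^2/16$. Since $G_0$ is connected and no two hubs are adjacent, the last assertion follows. ∎

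*Proof of Theorem 5.* We build stationary communities that represent $\mathcal B$, and moving communities whose centroids visit the vectors of $\mathcal A$. The construction has integer parameters $c,p,q$, fixed at the end. Put

$$T=2pq,\quad a_i=100c+4i,\quad\lambda=\frac{q\sqrt c}{6a_T},\quad\Lambda=d(1+\lambda^2),\quad\varepsilon=\frac\lambda{4d}.$$

Our choices will give $\lambda\le1/600$, so that $\Lambda+\lambda\le2d$. Define $\tilde\alpha=(\alpha,\mathbf1-\alpha,0)$ and $\tilde\beta=(\beta,0,\mathbf1-\beta)$ in $\{0,1\}^{3d}$. Then

$$\|\lambda\tilde\alpha+\tilde\beta\|^2=\Lambda+2\lambda\langle\alpha,\beta\rangle. \tag{7}$$

*The points.* They lie in $\mathbb R^{3d}\times\mathbb R$, and we call the last coordinate the height. For each $\beta\in\mathcal B$, create a *target*: a path of $c$ points, all located at $(-\tilde\beta,0)$.

Split $\mathcal A$ into groups of $p$ vectors. For each group, define a route $f_0,\dots,f_T$ in $\mathbb R^{3d}$. It starts at $\lambda\mathbf1$ and, for each $\alpha$ of the group in turn, goes to $\lambda\tilde\alpha$ in $q$ equal steps and returns in $q$ equal steps. Each $f_i$ dominates some $\lambda\tilde\alpha$ coordinatewise. By (7), $\|f_i+\tilde\beta\|^2\ge\Lambda$, and this bound improves to $\Lambda+2\lambda$ if there is no orthogonal pair.

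For each group, create a *mover*: a path of $a_0$ points located at $(f_0,0)$. Join it to each target by one edge. Put

$$w_i=\frac{a_ic}{a_i+c},\quad\theta_i=w_i(\Lambda+\lambda),\quad R_i=\sqrt{\theta_i\,\frac{a_i+1}{a_i}},\quad u_i=a_{i+1}(f_{i+1}-f_i).$$

Attach to the mover one end of a path of $4T$ *drivers*. Block $i$ of this path, for $0\le i<T$, consists of the points

$$(f_i,R_i),\quad(f_i,-0.9R_i),\quad(f_i,0.8R_i),\quad(f_i+u_i,-0.9R_i).$$

A mover that has absorbed exactly $i$ blocks has size $a_i$ and centroid $(f_i,0)$. Its first $3d$ coordinates remain $f_i$ until block $i$ is complete.

*The costs.* Let $\Theta=c(\Lambda+\lambda)$. The numbers $\theta_i$ increase with $i$, and

$$0.99\,\Theta\le\theta_i\le R_i^2\le\Theta,\qquad\|u_i\|^2\le a_T^2\,\frac{3d\lambda^2}{q^2}\le\frac\Theta{12}.$$

The costs $\Delta_p$ therefore have the following properties.

- (a) Absorbing the first driver of block $i$ costs exactly $\theta_i$. Absorbing each of the other three costs at most $(0.91R_i)^2+\Theta/12<\theta_i$, because the mover's height stays within $R_i/100$ of $0$.
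- (b) Merging two consecutive drivers costs at least $\frac12(1.7)^2\cdot0.99\,\Theta>1.4\,\Theta$.
- (c) If there is no orthogonal pair, merging a target with a mover that has completed $i$ blocks and no more costs at least $w_i(\Lambda+2\lambda)\ge(1+2\varepsilon)\theta_i$.
- (d) If $f_i=\lambda\tilde\alpha$ and $\langle\alpha,\beta\rangle=0$, then at the start of block $i$ the cost between the mover and the target of $\beta$ is $w_i\Lambda\le\theta_i/(1+2\varepsilon)$.

*Reading the answer.* Apply Lemma 2 with $\zeta=\varepsilon/100$, and put $\eta=\zeta/\chi^2$. In an $(\varepsilon,\eta)$-greedy sequence, and in particular in an exact one, each of the first $n_0-1$ merges satisfies $\Delta_p\le(1+\varepsilon)\min\Delta_p+3\zeta$. So if some adjacent pair costs at most $x$, where $x\ge1/5$, no pair of cost at least $(1+2\varepsilon)x$ can be chosen.

While a mover or a target is still in several pieces, a merge of cost $0$ is available, and all other kinds of merge cost at least $0.49$. Movers and targets are therefore assembled first. Call the sequence *regular* if the movers then absorb all their drivers, one at a time, before any other merge occurs.

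If there is no orthogonal pair, (a), (b) and (c) force the sequence to be regular. This includes a mover that has finished its route, since (c) applies to it with $i=T$, while any remaining driver next to a mover can be absorbed at cost at most $\theta_T$. If there is an orthogonal pair, a regular sequence would have to absorb a driver at cost $\theta_i$ in situation (d), which is impossible. The sequence thus decides the instance.

*The parameters.* For the first assertion, take $c=q=1$ and $p=N$. There is one mover, and the graph has $n=\Theta(N)$ vertices. An exact algorithm running in time $O(n^{2-\xi})$ would contradict the hypothesis.

For the second, we may assume that $\xi<1/4$ and, after repeating vectors, that $N=r^3$. Split $\mathcal B$ into $r$ sets of $r^2$ vectors. For each set, build the instance with $c=r^2$ and $p=q=r$. It has $r^2$ movers and $r^2$ targets, so $G_0$ has order $r^4$ vertices and edges. Here $\lambda=1/648$, $1/\varepsilon=O(\log N)$ and $1/\eta=N^{O(1)}$.

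An algorithm running in time $\tilde O(n^{5/4-\xi})$, repeated $O(\log N)$ times on each instance with a majority vote, would solve the problem in time

$$r\cdot r^{5-4\xi}\log^{O(1)}N=N^{2-4\xi/3}\log^{O(1)}N .$$

This contradicts the hypothesis. In both cases, Lemma 2 gives $O(n\log n)$ edges and polynomially bounded weights. ∎

## 6 Conclusion and further work

The Walktrap rule can be followed within a factor $1+\varepsilon$, down to any inverse polynomial precision, in time $\tilde O(tmn^{1/4})$ and without any assumption on the dendrogram. It can be followed exactly in time $O(tmn)$ and linear space. Under the OV hypothesis, the resulting exponents $5/4$ and $2$ cannot be lowered on sparse weighted graphs.

As in [5, 6, 7], the approximation guarantee concerns each merge in its current partition. The dendrogram equals the exact one if, at every exact step, all competing pairs cost more than $\max\{(1+\varepsilon)\Delta_{\min},\eta\}$. Otherwise the two may differ.

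Several questions remain. The factors hidden by $\tilde O$ are large, and we have studied neither numerical precision nor practical performance. Our lower bounds use weights, and the second takes $\varepsilon$ of order $1/\log n$. Faster algorithms may therefore exist for unweighted graphs or for a fixed $\varepsilon$. Finally, we do not know whether time $\tilde O(n^{5/4})$ can be reached in nearly linear space.

## A Proofs of the standard facts

**Proof of Property 1.** The entries of $Mg=P^tD^{-1/2}g$ are the numbers $\langle g,x_i\rangle$. They are obtained by a diagonal scaling and $t$ sparse multiplications. Summing them over the current communities takes time $O(n)$, and each later merge takes one addition.

**Proof of Property 2.** The variable $\langle g,y\rangle$ is a centred Gaussian of variance $\|y\|^2$. Its characteristic function at $\omega_\rho$ is $e^{-\omega_\rho^2\|y\|^2/2}=\kappa_\rho(y)$, and taking real parts gives the formula. For the second statement, let $\psi_\rho(z)$ be the function

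$$g\mapsto\big(\cos(\omega_\rho\langle g,z\rangle),\ \sin(\omega_\rho\langle g,z\rangle)\big)$$

in the $L^2$ space of the Gaussian measure. It has norm $1$, and $\langle\psi_\rho(z),\psi_\rho(z')\rangle=\mathbb E\cos(\omega_\rho\langle g,z-z'\rangle)=\kappa_\rho(z-z')$.
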